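# A short proof of the PathWalker–Breaker theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Espig, Frieze, Krivelevich and Pegden proved that a self-avoiding Walker on $K_n$, facing a Breaker who claims a fixed number $b\ge2$ of edges per turn, misses $\Theta(\log n)$ vertices under optimal play. We replace their analysis of Walker's side by a half-page argument that follows a single average degree. The resulting bounds are tight up to an absolute constant for all $2\le b\le n/4$. In a supplement we determine the asymptotic constant for fixed $b$.

## 1. Introduction

In the $1:b$ *PathWalker–Breaker game*, Walker stands on a vertex of $K_n$ and the two players alternate turns. Breaker claims $b$ free edges per turn. Walker moves to an unvisited vertex along an edge that Breaker has not claimed, and the game ends when she cannot do so. She wants to visit as many vertices as possible, and he wants the opposite.

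Let $s(n,b)$ be the number of vertices left unvisited under optimal play. Everything below holds whichever player moves first and wherever Walker starts.

### Previous work

The game was introduced by Espig, Frieze, Krivelevich and Pegden [4], who treat several variants. We give a new proof of their main theorem, which concerns the biased game.

**Theorem** ([4, Theorem 2]). *For each fixed $b\ge 2$ there are constants $c_1,c_2>0$ such that $c_1\ln n\le s(n,b)\le c_2\ln n$ for all large $n$.*

Write
$$L=\ln\frac b{b-1},\qquad\text{so that}\qquad b-1\le \frac1L\le b .$$
The proof in [4] gives the leading constant $1/L$ in the lower bound, and a constant $c_2$ of order $b^3$.

Nearly all of the work there is in the upper bound. Walker gives up vertices of high Breaker-degree, and plays in two-move rounds aimed at the $b+1$ remaining vertices of largest degree. This is modelled by an auxiliary box game, which a domination lemma reduces to the box game of Chvátal and Erdős [1]. A separate argument then tracks the $b$ largest boxes.

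Later papers on Walker–Breaker games, such as [2, 3, 5], let Walker revisit vertices. I know of no other proof of the theorem and no improvement of its bounds.

### What is new

The main contribution is a short, self-contained proof of the following explicit form of the theorem.

**Theorem 1.** *For all integers $n>b\ge2$,*
$$\frac1L\,\ln\frac n{2b}\ \le\ s(n,b)\ \le\ 8b\ln\frac nb+2b+1 .$$

This contains the theorem of [4]. It also lowers the order of $c_2$ from $b^3$ to $b$, and shows that $s(n,b)=\Theta(b\ln(n/b))$ uniformly for $2\le b\le n/4$.

The new observation is that **a greedy step never increases the average Breaker-degree of the vertices Walker still intends to visit**. This makes the two-move rounds, the box games and the tracking of individual degrees unnecessary.

Several ingredients are borrowed:

- Giving up high-degree vertices is an idea from [4].
- Breaker's strategy is that of [4]. We only add the rounding.
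- The greedy step is Warnsdorff's rule for knight's tours [7]: go to the available vertex with the fewest onward moves.
- Controlling an average by a harmonic sum is familiar from box games and from Gebauer and Szabó [6].

Sections 2 and 3 are the complete proof of Theorem 1. Section 4 is a supplement that this proof does not use. It shows that Breaker's strategy is asymptotically optimal.

**Theorem 2.** *For each fixed $b\ge2$, we have $s(n,b)=(1+o(1))\dfrac{\ln n}{L}$ as $n\to\infty$.*

## 2. Proof of Theorem 1: the upper bound

Walker maintains a set $R$ of unvisited vertices, her *targets*. Initially every vertex other than her starting vertex is a target. Let $x$ be her current position, let $G$ be the graph of Breaker's edges on $R\cup\{x\}$, and let $d(\cdot)$ denote degree in $G$. Put
$$r=|R|,\qquad S=\sum_{v\in R}d(v),\qquad \mu=S/r .$$
All of these are updated after every change. A target is *available* if it is not adjacent to $x$ in $G$.

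**Strategy.** On each turn Walker does the following.

1. *Discard.* While some target has degree greater than $r/2$, remove a target of largest degree from $R$.
2. *Step.* Move to a target of largest degree among the available ones, and remove it from $R$.

She quits as soon as $r=b$, or when she has to step and no target is available. Any moves she makes after quitting can only help her.

**Lemma.**

- (a) *A turn of Breaker increases $\mu$ by at most $2b/r$.*
- (b) *A step does not increase $\mu$.*
- (c) *A discard decreases $\mu$ by at least $1/2$.*

*Proof.* (a) Each new edge adds at most $2$ to $S$.

(b) Suppose Walker steps from $x$ to $y$. The $d(x)$ unavailable targets have degree at most $r$, and the available ones have degree at most $d(y)$. Hence $S\le r\,d(x)+r\,d(y)$, that is,
$$d(x)+d(y)\ge\mu .$$
The step deletes the edges at $x$ from $G$ and drops the term $d(y)$ from $S$. So the new sum is $S-d(x)-d(y)\le (r-1)\mu$.

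(c) The discarded vertex $v$ has $d(v)\ge\mu$, and it has at least $d(v)-1\ge(r-1)/2$ neighbours in $R$. So the new sum is at most $S-\mu-(r-1)/2=(r-1)(\mu-\frac12)$. ∎

Let $k$ be the total number of discards. The average $\mu$ starts at $0$ and is never negative. Breaker's turns occur at distinct values of $r$ with $b<r<n$. The lemma therefore gives
$$\frac k2\ \le\ \sum_{b<r<n}\frac{2b}r\ \le\ 2b\ln\frac nb. \tag{1}$$

If Walker quits because $r=b$, she has missed $k+b$ vertices.

Otherwise she quits at a vertex $x$ with no available target. Suppose that just after arriving at $x$ she had $r_0$ targets and had made $k_0$ discards. By rule 1, $x$ then had degree at most $(r_0+1)/2$, so at least $(r_0-1)/2$ targets were available. (This also holds for the starting vertex at the beginning of the game.) Each of these targets has since been discarded or been made unavailable by Breaker, who has had at most one turn. Thus
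$$(r_0-1)/2\le (k-k_0)+b,$$
and she has missed $k_0+r_0\le 2k+2b+1$ vertices.

In both cases, (1) gives $s(n,b)\le 8b\ln(n/b)+2b+1$. ∎

## 3. Proof of Theorem 1: the lower bound

For convenience, if Walker is stuck we let play continue with her passing. This does not change the outcome.

After Walker's first turn, Breaker plays in phases. Each phase *seals* one vertex, meaning that Walker can never visit it.

Suppose a phase begins with Walker at $x$. Let $A$ be the set of unvisited, unsealed vertices, with $a=|A|\ge1$. Breaker picks $w\in A$ and lists the $a$ edges from $w$ to $(A\setminus\{w\})\cup\{x\}$. In each of his next $\lceil a/b\rceil$ turns he claims $b$ free listed edges, beginning with the edge to Walker's current position if it is free. If fewer than $b$ remain, he takes them all and completes his turn arbitrarily.

Walker cannot enter $w$ during the phase, and at its end Breaker owns every listed edge. So $w$ is sealed.

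Walker makes at most $\lceil a/b\rceil$ moves in the phase. The next value $a'$ of $a$ therefore satisfies $a'\ge a-1-\lceil a/b\rceil\ge(1-1/b)a-2$, or equivalently
$$a'+2b\ \ge\ (1-1/b)(a+2b).$$
Initially $a\ge n-2$, so $a+2b\ge n$. Breaker continues until $a=0$. If this takes $j$ phases, then $2b\ge(1-1/b)^j\,n$, and hence
$$s(n,b)\ge j\ge \frac1L\ln\frac n{2b}.$$
This completes the proof of Theorem 1. ∎

## 4. Supplement: the sharp constant

We prove Theorem 2. The lower bound is contained in Theorem 1. For the upper bound, fix $b\ge 2$ and $0<\varepsilon<L/4$, and put
$$\theta=1-\varepsilon,\qquad C=4b/\varepsilon,\qquad m=\lceil 2(b+C+1)/\varepsilon\rceil .$$
Assume $n>m+1$. Implied constants may depend on $b$ and $\varepsilon$.

Walker uses the strategy of Section 2 with two changes: the discard threshold is $\theta r$ instead of $r/2$, and she quits at $r=m$ instead of $r=b$. Let $e$ be the number of Breaker's edges inside $R$, and let $D=e/r$. Note that $S=2e+d(x)$.

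**Claim 1.** *We have $D\le C$ at all times.*

Put $T=(1+\theta)e+\theta d(x)$. Since $e\le T$, it suffices to show that $T\le Cr$ throughout. This holds initially and after an opening turn of Breaker. A discard lowers $T$ by at least $\theta r-1\ge C$, so it preserves the inequality.

At a step from $x$ to $y$, every target has degree at most $\theta r$, so $S\le\theta r\,d(x)+r\,d(y)$. Also $T\le(1-\varepsilon/2)S$, so $S\ge(1+\varepsilon/2)T$. The new value of $T$ is
$$(1+\theta)(e-d(y))+\theta d(y)\ =\ T-\theta d(x)-d(y)\ \le\ T\Big(1-\frac{1+\varepsilon/2}{r}\Big)\ \le\ C(r-1)-2b .$$
Breaker's reply adds at most $2b$ to $T$. This proves the claim.

**Claim 2.** *Walker reaches $r=m$. Hence she misses at most $k+m$ vertices, where $k$ is the number of discards.*

By Claim 1, a discard lowers $D$ by at least
$$\frac{\theta r-1-D}{r-1}\ \ge\ 1-2\varepsilon\ >\ \frac12 . \tag{2}$$
So one turn contains at most $2C$ discards. A step taken when $|R|=r$ leaves at least $r-1-\theta r>b+2C$ targets available, and more than $b+2C$ are available at the start of the game. Thus an available target always survives Breaker's turn and her own discards. This proves the claim.

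Call a step from $x$ *exceptional* if $d(x)^2\ge\varepsilon r$.

**Claim 3.** *The sum of $1/r$ over all exceptional steps is $O(1)$.*

Let $\rho$ be a power of $2$, and consider the period in which $\rho/2<r\le\rho$. At its start $G$ has at most $(C+1)\rho$ edges, and Breaker adds at most $b\rho$ during it. Each exceptional step deletes at least $\sqrt{\varepsilon\rho/2}$ edges from $G$. So the period contains $O(\sqrt\rho)$ exceptional steps, which contribute $O(\rho^{-1/2})$ to the sum. Summing over $\rho$ proves the claim.

**Counting the discards.** Write $\{t\}=t-\lfloor t\rfloor$, and define
$$g(z)=\int_0^z\frac{dt}{b-1+\{t\}}\quad(z\in\mathbb R),\qquad \Phi=g(D-\varepsilon).$$
The function $g$ is increasing and $1$-Lipschitz, and $g(z+1)=g(z)+L$. By (2), each discard lowers $\Phi$ by at least $L-2\varepsilon$.

Now consider a step from $x$ to $y$, together with Breaker's reply if there is one. They increase $e$ by at most $b-d(y)$, so they change $D$ by an amount
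$$\delta\ \le\ \frac{b+D-d(y)}{r-1}\ \le\ \frac{b+C}{r-1}\ \le\ \frac\varepsilon2 . \tag{3}$$
By (3) and Claim 3, exceptional steps and their replies increase $\Phi$ by $O(1)$ in total.

Suppose the step is not exceptional. We show that $\Phi$ increases by at most $(1+\varepsilon)/(r-1)$. We may assume $\delta>0$.

Every Breaker edge inside $R$ either joins two neighbours of $x$ or has an available end. Hence $e\le d(x)^2/2+r\,d(y)$, which gives $d(y)>D-\varepsilon/2$.

Let $t\in[D-\varepsilon,\,D-\varepsilon+\delta]$. Then $t\le D-\varepsilon/2<d(y)$. Since $d(y)$ is an integer, $d(y)\ge\lfloor t\rfloor+1$. Also $D\le t+\varepsilon$. So (3) gives
$$(r-1)\delta\ \le\ b-1+\{t\}+\varepsilon\ \le\ (1+\varepsilon)(b-1+\{t\}).$$
On this interval of length $\delta$, the integrand of $g$ is therefore at most $(1+\varepsilon)/((r-1)\delta)$. Thus $\Phi$ increases by at most $(1+\varepsilon)/(r-1)$, as asserted.

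Finally, $\Phi$ starts at its least possible value $g(-\varepsilon)$, and an opening turn of Breaker adds $O(1)$. Summing all the changes gives
$$k(L-2\varepsilon)\le(1+\varepsilon)\ln n+O(1).$$
By Claim 2,
$$\limsup_{n\to\infty}\frac{s(n,b)}{\ln n}\le\frac{1+\varepsilon}{L-2\varepsilon}.$$
Letting $\varepsilon\to0$ proves Theorem 2. ∎
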